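# Quickest Transshipments via a Discrete Newton Method with a Warm Start

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Quickest Transshipment Problem, given supplies must be moved to given demands in minimum time through a network whose arcs have capacities and transit times. Schlöter, Skutella, and Tran solved it in $\tilde O(m^2k^5+m^3k^3+m^3n)$ time for networks with $n$ nodes, $m$ arcs, and $k$ terminals. Their analysis distinguishes three kinds of Newton iterations and needs a separate argument for each. We give a short and elementary proof of their theorem. The main observation is that, beyond a starting time found by shortest path computations and a binary search, the slope of each relevant function varies by a factor of at most $m$. From there, every iteration can be made to eliminate an ordered pair of terminals, so fewer than $k^2$ iterations suffice. This also improves the running time to $\tilde O(m^2k^5+m^2nk^2)$.

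## 1 Introduction

When a building is evacuated or goods are shipped, it matters both how much a route can carry and how long it takes to traverse. Flows over time account for both effects: each arc has a capacity, which limits its inflow rate, and a transit time. See [19] for an introduction.

**Maximum Flows Over Time and Quickest Flows.** Ford and Fulkerson [4] showed that one static min-cost flow computation determines how much flow can travel from a source to a sink by a given deadline. The *Quickest Flow Problem* prescribes the amount and asks for the earliest deadline. Saho and Shigeno [15] solve it in $\tilde O(m^2n)$ time, where $\tilde O$ hides polylogarithmic factors.

**Quickest Transshipments.** With several sources and sinks, each having its own supply or demand, the feasibility of a time horizon can be tested by minimizing a submodular function on the $k$ terminals. Hoppe and Tardos [6] combined this test with Megiddo's parametric search [11] to find the minimum feasible time horizon $\theta^*$, and obtained the first strongly polynomial algorithm. Schlöter and Skutella [16, 17] showed that one more submodular function minimization yields a transshipment once $\theta^*$ is known. The remaining task is thus to find $\theta^*$ quickly.

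**Discrete Newton Methods.** For a single source or a single sink, Kamiyama [8] and Schlöter [16] repeatedly pick a most violated set of terminals and advance to the time at which it stops being violated. Schlöter, Skutella, and Tran [18] handle the general case by following each such step with a further jump. They bound the number of iterations by $\tilde O(k^2+m)$ in three parts. Longest jumps are charged to source-sink pairs. Iterations that pass a breakpoint are counted with Goemans' lemma on geometrically decreasing sums [14]. The rest are counted by building a chain of ring families, following Goemans, Gupta, and Jaillet [5].

Recently, Kamiyama [9] gave a simpler update rule for the discrete time model. Its analysis allows $\tilde O(m^3k^2)$ iterations and does not recover the running time of [18]; see Table 1.

| Algorithm | Iterations | Running time |
|---|---|---|
| Schlöter, Skutella & Tran [18] | $\tilde O(k^2+m)$ | $\tilde O(m^2k^5+m^3k^3+m^3n)$ |
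| Kamiyama [9] | $\tilde O(m^3k^2)$ | $\tilde O(m^5k^5+m^5nk^2)$ |
| this paper | at most $k(k-1)$ | $\tilde O(m^2k^5+m^2nk^2)$ |

*Table 1: Discrete Newton methods for multiple sources and sinks.*

**Our Contribution.** We give a simpler proof of the main theorem of [18], in a slightly stronger form and with the same subroutines.

**Theorem 1.** *Given an instance of the Quickest Transshipment Problem, one can compute $\theta^*$, together with a transshipment over time attaining it, in $\tilde O(m^2k^5+m^2nk^2)$ time. In particular, $\tilde O(m^2k^5+m^3k^3+m^3n)$ time suffices.*

The proof has three steps. A suitable starting time makes all functions involved linear up to a factor $m$ (Lemma 2). A jump along an evenly spaced grid then gives the current set a surplus far above every remaining deficit (Lemma 4). By submodularity, such a surplus eliminates a pair of terminals (Lemma 5). Since this happens in every iteration, we need no classes of iterations, no analysis of breakpoints, no lemma on geometrically decreasing sums, and no chains of ring families.

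The new ingredients are Lemmas 2 and 4. The first is an analogue, for flows over time, of the classical fact that a widest path carries at least a $1/m$ fraction of a maximum flow (cf. [2]). The other ideas come from earlier work. The basic Newton step is that of [8, 16]. The additional jump, proportional to the remaining deficit, is from [18], and a related look-ahead appears in Dadush, Koh, Natura, and Végh [1]. Lemma 5 is a form of an uncrossing estimate of Goemans, Gupta, and Jaillet [5], also used in [18]; we include its short proof. Measuring progress by ordered pairs is familiar from submodular function minimization [7].

## 2 Preliminaries

An instance consists of a directed graph $D=(V,A)$ with capacities $u\in\mathbb R_{\ge0}^A$ and transit times $\tau\in\mathbb R_{\ge0}^A$, disjoint sets $S^+,S^-\subseteq V$ of sources and sinks, and a function $b$ on the set $W:=S^+\cup S^-$ of terminals. The function $b$ is non-negative on sources and non-positive on sinks. Writing $b(S):=\sum_{v\in S}b(v)$, we require $b(W)=0$. Let $n:=|V|$, $m:=|A|$, and $k:=|W|$.

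As in [18], time is continuous. A time horizon $\theta\ge0$ is *feasible* if some flow over time meets all supplies and demands by time $\theta$. Such a flow is a *transshipment over time*, and $\theta^*$ is the least feasible time horizon. Running times count arithmetic operations and comparisons.

We assume that some time horizon is feasible. This holds exactly if $b$ can be routed statically after all positive capacities are made infinite, which one maximum flow computation decides. We also assume $b\not\equiv0$, as otherwise $\theta^*=0$. Finally, we delete isolated nodes, so that $k\le n\le 2m$.

For $S\subseteq W$, let $o^\theta(S)$ be the value of a maximum flow over time from $S^+\cap S$ to $S^-\setminus S$ with time horizon $\theta$, and set

$$d^\theta(S):=o^\theta(S)-b(S),\qquad d(\theta):=\min_{S\subseteq W}d^\theta(S).$$

Let $\mathcal P(S)$ be the set of simple directed paths from $S^+\cap S$ to $S^-\setminus S$, and let $\tau(P):=\sum_{a\in P}\tau_a$. A *path flow for $S$* is a vector $x\in\mathbb R_{\ge0}^{\mathcal P(S)}$ with $\sum_{P\ni a}x_P\le u_a$ for all $a\in A$. Its value is $|x|:=\sum_P x_P$.

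We use the following published results, all of which predate [18]. For the first two in continuous time, see also [3, 19].

* **(F1)** (Ford and Fulkerson [4].) For all $S\subseteq W$ and $\theta\ge0$,
$$o^\theta(S)=\max\Big\{\sum_{P\in\mathcal P(S)}\big(\theta-\tau(P)\big)\,x_P \;:\; x\text{ is a path flow for }S\Big\}.\tag{1}$$
This is a min-cost flow problem and can be solved in $\tilde O(m^2)$ time [12].
* **(F2)** (Klinz; Hoppe and Tardos [6].) The function $d^\theta$ is submodular, that is, $d^\theta(X\cup Y)+d^\theta(X\cap Y)\le d^\theta(X)+d^\theta(Y)$ for all $X,Y\subseteq W$. The time horizon $\theta$ is feasible if and only if $d(\theta)\ge0$.
* **(F3)** (Lee, Sidford, and Wong [10].) A submodular function on $k$ elements can be minimized with $\tilde O(k^3)$ evaluations and $\tilde O(k^4)$ further operations. Thus $d(\theta)$ and a minimizer of $d^\theta$ can be found in $\tilde O(m^2k^3)$ time.
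* **(F4)** (Saho and Shigeno [15].) The Quickest Flow Problem can be solved in $\tilde O(m^2n)$ time. After attaching a super source and a super sink, this yields $\min\{\theta\ge0: d^\theta(S)\ge0\}$ for any one given set $S$.
* **(F5)** (Schlöter and Skutella [16, 17], using [13].) Given a feasible time horizon, a transshipment over time with that horizon can be computed in $\tilde O(m^2k^5)$ time.

By (1), each function $\theta\mapsto d^\theta(S)$ is the maximum of finitely many non-decreasing affine functions. These functions and their minimum $d$ are therefore continuous and non-decreasing. Since $d^\theta(\emptyset)=d^\theta(W)=0$, we have $d(\theta)<0$ for $\theta<\theta^*$ and $d(\theta)=0$ for $\theta\ge\theta^*$. Moreover, $\theta^*>0$ because $d^0(S^+)=-b(S^+)<0$.

## 3 A Warm Start

The *width* of a path is the smallest capacity of its arcs. For $s\in S^+$, $t\in S^-$, and $c\in\{u_a:a\in A\}$, let $\ell_c(s,t)$ be the least transit time of an $s$-$t$-path of width at least $c$, or $\infty$ if there is none. This is a shortest path distance in the subgraph of arcs with capacity at least $c$.

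Let $\Theta$ consist of $0$ and the at most $mk^2$ finite values $\ell_c(s,t)$. Our starting time is the largest infeasible element of $\Theta$,

$$\theta_0:=\max\{\theta\in\Theta:\theta<\theta^*\}.$$

It can be found by binary search, without knowing $\theta^*$. For $S\subseteq W$, let $w(S)$ be the largest width of a path $P\in\mathcal P(S)$ with $\tau(P)\le\theta_0$, and let $w(S):=0$ if there is no such path. On $[\theta_0,\theta^*]$, this one number determines the slope of $\theta\mapsto d^\theta(S)$ up to a factor $m$.

**Lemma 2.** *For all $S\subseteq W$ and $\theta_0\le\alpha\le\beta\le\theta^*$,*

$$w(S)\,(\beta-\alpha)\;\le\; d^\beta(S)-d^\alpha(S)\;\le\; m\,w(S)\,(\beta-\alpha).$$

*Proof.* Let $x$ and $y$ be optimal in (1) for the time horizons $\alpha$ and $\beta$, respectively. Evaluating each of them at the other time horizon gives

$$|x|\,(\beta-\alpha)\;\le\; d^\beta(S)-d^\alpha(S)\;\le\;|y|\,(\beta-\alpha).$$

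It suffices to choose $x$ and $y$ such that $|x|\ge w(S)$ and $|y|\le m\,w(S)$.

Suppose $|x|<w(S)$. Take $P\in\mathcal P(S)$ of width $w(S)$ with $\tau(P)\le\theta_0$, and increase $x_P$ by $w(S)-|x|$. The total value is now $w(S)$, so no arc of $P$ exceeds its capacity. Since $\tau(P)\le\alpha$, the objective has not decreased, and the new path flow is again optimal.

We may assume that $y$ uses only paths with $\tau(P)<\beta$, since dropping the others does not decrease the objective. Let $P$ be a path used by $y$, say from $s$ to $t$ and of width $c$. Then $\ell_c(s,t)\le\tau(P)<\theta^*$. The choice of $\theta_0$ gives $\ell_c(s,t)\le\theta_0$, and hence $c\le w(S)$. So every path used by $y$ contains an arc of capacity at most $w(S)$. Summing the capacity constraints of these at most $m$ arcs yields $|y|\le m\,w(S)$. $\square$

## 4 An Algorithm with Evenly Spaced Jumps

Each iteration of Algorithm 1 picks a most violated set $S_i$ and moves to the time $\theta_i'$ at which $S_i$ stops being violated. It then lays out an evenly spaced grid starting at $\theta_i'$ and jumps to the last infeasible grid point, if there is one.

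> **Algorithm 1:** Discrete Newton with a warm start
>
> **Input:** an instance of the Quickest Transshipment Problem. **Output:** $\theta^*$.
>
> 1. Compute $\theta_0$ as defined in Section 3; set $i:=0$ and $M:=k^2m^4$.
> 2. **while** $d(\theta_i)<0$ **do**
> 3. $\qquad S_i:=$ a minimizer of $d^{\theta_i}$
> 4. $\qquad \theta_i':=\min\{\theta\ge0: d^\theta(S_i)\ge0\}$
> 5. $\qquad \varepsilon_i:=|d(\theta_i')|\,/\,(M\,w(S_i))$
> 6. $\qquad j_i:=$ the largest $j\in\{0,1,\dots,M^2\}$ such that $j=0$ or $d(\theta_i'+j\varepsilon_i)<0$
> 7. $\qquad \theta_{i+1}:=\theta_i'+j_i\varepsilon_i$; $\;i:=i+1$
> 8. **return** $\theta_i$

The steps are well defined. Indeed, if $\theta_0\le\theta_i<\theta^*$, then $d^{\theta_i}(S_i)<0\le d^{\theta^*}(S_i)$. Thus $w(S_i)>0$ by Lemma 2, and continuity, monotonicity, and Line 6 give

$$d^{\theta_i'}(S_i)=0\qquad\text{and}\qquad\theta_i<\theta_i'\le\theta_{i+1}\le\theta^*.\tag{2}$$

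By induction, all iterates lie in $[\theta_0,\theta^*]$. In particular, the algorithm can only stop at $\theta^*$.

**Theorem 3.** *Algorithm 1 returns $\theta^*$ after at most $k(k-1)$ iterations. It has an implementation with running time $\tilde O(m^2k^5+m^2nk^2)$.*

The idea is as follows. If the jump reaches the end of the grid, then $S_i$ acquires a large surplus. Otherwise the jump ends within $\varepsilon_i$ of $\theta^*$, and all remaining deficits are tiny. In both cases the surplus of $S_i$ far exceeds every deficit (Section 4.1). Consequently, $S_i$ cannot be assembled from the sets that are still violated, and some pair of terminals separated by $S_i$ is never again separated by a violated set (Section 4.2).

### 4.1 The Progress of One Iteration

**Lemma 4.** *Every iteration $i$ satisfies $d^{\theta_{i+1}}(S_i)\ge(k^2-1)\,|d(\theta_{i+1})|$.*

*Proof.* Write $\theta',\varepsilon,j,w$ for $\theta_i',\varepsilon_i,j_i,w(S_i)$. If $\theta'=\theta^*$, both sides are zero by (2). So let $\theta'<\theta^*$. Then $\varepsilon>0$ and $\theta_{i+1}<\theta^*$. We first show that

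$$|d(\theta)|\;\le\; m^2w\,(\theta^*-\theta)\qquad\text{for all }\theta\in[\theta',\theta^*).\tag{3}$$

Let $T$ minimize $d^\theta$. We have $d^{\theta'}(T)\le d^\theta(T)<0=d^{\theta'}(S_i)$, while $d^{\theta_i}(T)\ge d^{\theta_i}(S_i)$ by the choice of $S_i$. With Lemma 2 we get

$$w(T)\,(\theta'-\theta_i)\;\le\; d^{\theta'}(T)-d^{\theta_i}(T)\;\le\; d^{\theta'}(S_i)-d^{\theta_i}(S_i)\;\le\; m\,w\,(\theta'-\theta_i),$$

so $w(T)\le mw$. Since $d^{\theta^*}(T)\ge0$, Lemma 2 also gives

$$|d(\theta)|\;\le\; d^{\theta^*}(T)-d^\theta(T)\;\le\; m\,w(T)\,(\theta^*-\theta),$$

and (3) follows.

By Lemma 2 and (2), $d^{\theta_{i+1}}(S_i)\ge jw\varepsilon$. It thus remains to show that $jw\varepsilon\ge(k^2-1)|d(\theta_{i+1})|$.

If $j=M^2$, then $jw\varepsilon=M|d(\theta')|\ge M|d(\theta_{i+1})|$, which suffices because $M\ge k^2$.

If $j<M^2$, the next grid point is feasible, so $\theta^*\le\theta'+(j+1)\varepsilon=\theta_{i+1}+\varepsilon$. Applying (3) at $\theta'$ and at $\theta_{i+1}$ yields

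$$Mw\varepsilon=|d(\theta')|\le m^2w\,(j+1)\,\varepsilon\qquad\text{and}\qquad|d(\theta_{i+1})|\le m^2w\varepsilon .$$

The first inequality gives $j\ge k^2m^2-1\ge(k^2-1)m^2$. With the second, $jw\varepsilon\ge(k^2-1)\,m^2w\varepsilon\ge(k^2-1)\,|d(\theta_{i+1})|$. $\square$

### 4.2 Bounding the Number of Iterations

Call an ordered pair $(p,q)$ of distinct terminals *active at time $\theta$* if there is a set $T\subseteq W$ with $p\in T$, $q\notin T$, and $d^\theta(T)<0$. By monotonicity, a pair that is inactive at some time is inactive at all later times.

**Lemma 5** (cf. [5])**.** *Let $\emptyset\ne S\subsetneq W$. If all pairs in $S\times(W\setminus S)$ are active at time $\theta$, then $d^\theta(S)<(k^2-1)\,|d(\theta)|$.*

*Proof.* The function $g(X):=d^\theta(X)+|d(\theta)|$ is submodular and non-negative. Hence both $g(X\cup Y)$ and $g(X\cap Y)$ are at most $g(X)+g(Y)$. For $p\in S$ and $q\in W\setminus S$, choose a set $T_{pq}$ showing that $(p,q)$ is active; it satisfies $g(T_{pq})<|d(\theta)|$. For fixed $p$, the intersection of the sets $T_{pq}$ contains $p$ and is contained in $S$. Therefore

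$$S=\bigcup_{p\in S}\;\bigcap_{q\in W\setminus S}T_{pq},\qquad\text{and so}\qquad g(S)\le\sum_{p\in S}\;\sum_{q\in W\setminus S}g(T_{pq})<k^2\,|d(\theta)|.$$

Subtracting $|d(\theta)|$ proves the claim. $\square$

**Lemma 6.** *Algorithm 1 performs at most $k(k-1)$ iterations.*

*Proof.* Consider iteration $i$. Since $d^{\theta_i}(S_i)<0$, we have $\emptyset\ne S_i\subsetneq W$, and all pairs in $S_i\times(W\setminus S_i)$ are active at time $\theta_i$. By Lemmas 4 and 5, one of them is inactive at time $\theta_{i+1}$. Each of the $k(k-1)$ pairs becomes inactive at most once. $\square$

### 4.3 Proofs of Theorem 3 and Theorem 1

*Proof of Theorem 3.* By Lemma 6 and (2), the algorithm returns $\theta^*$ after at most $k(k-1)$ iterations. We now bound the running time.

In Line 1, one run of Dijkstra's algorithm for each source and each capacity value gives all numbers $\ell_c(s,t)$ in $\tilde O(m^2k)$ time. After sorting $\Theta$, a binary search finds $\theta_0$ with $O(\log(mk))$ evaluations of $d$.

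In an iteration, Lines 2, 3, and 5 need two submodular function minimizations, and Line 4 is one quickest flow computation. The number $w(S_i)$ is the largest $c$ such that $\ell_c(s,t)\le\theta_0$ for some $s\in S^+\cap S_i$ and $t\in S^-\setminus S_i$. It can be read off the stored distances in $O(mk^2)$ time. As $d$ is non-decreasing, Line 6 is a binary search with $O(\log M)=O(\log(mk))$ evaluations of $d$.

Altogether, the work is dominated by $O(k^2\log(mk))$ submodular function minimizations and fewer than $k^2$ quickest flow computations. By (F3) and (F4), these take $\tilde O(m^2k^5+m^2nk^2)$ time. $\square$

For integral input, the iterates also have polynomial encoding length. Indeed, by (1) and (2), $\theta_i'=\big(b(S_i)+\sum_P\tau(P)x_P\big)/|x|$ for an integral optimal path flow $x$. Its size is thus bounded independently of earlier iterations, and $\theta_{i+1}$ arises from $\theta_i'$, $d(\theta_i')$, $w(S_i)$, $j_i$, and $M$ by a constant number of operations.

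*Proof of Theorem 1.* Compute $\theta^*$ by Theorem 3 and then a transshipment over time by (F5). This takes $\tilde O(m^2k^5+m^2nk^2)$ time in total. Since $n\le2m$, we have $m^2nk^2\le2m^3k^2$, so the running time is also in $\tilde O(m^2k^5+m^3k^3+m^3n)$. $\square$
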